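# An Exact Significance Test for Conditional Mutual Information in Markov and Hidden Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct an exact significance test for conditional mutual information from one trajectory of a finite-alphabet process. The process may be a Markov chain of bounded order or a hidden Markov model with a bounded number of states. The test covers transfer entropy and causation entropy, with arbitrary feedback and an arbitrary initial state. Its randomized p-value is exactly uniform under the null hypothesis at every sample size. At irreducible chains, and at irreducible hidden Markov models of full Hankel rank, the test is consistent and has the local power of the plug-in test calibrated by an oracle. At lower rank, no exact test has any power. The main tool is a signed combination of finitely many words that resets an unknown process to equilibrium in expectation.

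## 1. Introduction

In 2014, Bollt and Sun [1] surveyed a special issue on information in dynamical systems and singled out an unmet goal: an exact significance test for conditional mutual information. Transfer entropy [2], causation entropy [3] and several terms of the information anatomy [4] are all quantities of this type. Their editorial states no theorem of its own, so we take that goal as our problem. Four themes are involved:

1. *Exactness.* The p-value should be uniform at every sample size, whatever the transition probabilities, mixing time and initial state.
2. *Feedback and hidden states.* The source may be driven by the target, and neither has to be Markov on its own.
3. *Power.* Exactness should cost nothing in large samples.
4. *Limits.* The processes at which an exact test can have power should be identified.

We first summarize the closest earlier work.

In "Exact Test of Independence Using Mutual Information" (Reference [5]), Pethel and Hahs test the independence of two Markov sequences with surrogates that preserve transition counts. Their test of Markov order [6] handles one special conditional independence in the same way. We show below that such surrogates cannot test transfer entropy when feedback is allowed.

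In "Estimating the Directed Information and Testing for Causality" (Reference [7]), Kontoyiannis and Skoularidou consider positive Markov chains. They prove that the plug-in transfer entropy, suitably scaled, is a likelihood ratio statistic with a chi-squared null limit; see also [8]. Shi and Shah [9] treat much more general time series, again with asymptotic error control. Universal inference [10] and the sequential Markov tests of Sethi et al. [11] are valid in finite samples, but give only an upper bound on the size.

In "On the Existence of Unbiased Hypothesis Tests: An Algebraic Approach" (Reference [12]), McCormack builds multinomial tests from polynomials. The use of functions vanishing on the null to obtain tests of constant size goes back to Linnik [13]. Exact p-values and e-values for composite nulls are studied in [14,15]. The polynomial method relies on independent samples to estimate products of probabilities without bias, and one dependent trajectory does not supply them.

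Finally, in "Exact Mixing in an Unknown Markov Chain" (Reference [16]), Lovász and Winkler stop an unknown chain exactly in equilibrium, at an unbounded random time. Crank and Fill [17] prove that one observed trajectory admits no interruptible exact sampler. We obtain a substitute of bounded length by allowing negative weights.

We know of no earlier test that is exact and consistent for general conditional mutual information in these models. We develop one by answering seven questions.

**1. Is there an exact test, and how much power does it have?**

A *model* on a finite alphabet $\mathcal A$ is a family $\theta=(M_a)_{a\in\mathcal A}$ of nonnegative $s\times s$ matrices whose sum $P$ is stochastic. It generates states $R_t$ and symbols $A_t$ by
$$\Pr(A_{t+1}=a,\ R_{t+1}=j\mid\mathcal F_t)=M_a(R_t,j),$$
where $\mathcal F_t$ records all states and symbols up to time $t$. Only $A_1,\dots,A_n$ are observed, and the law of $R_0$ is arbitrary. For a word $w=a_1\cdots a_j$ put $M_w=M_{a_1}\cdots M_{a_j}$, with $M_\emptyset=\mathrm{Id}$. A stationary law of $P$ is a row vector $\mu$, and $\mathbf 1$ is the column of ones. We consider two classes.

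- *Markov chains of order $k\ge1$.* The states form a known set $\mathcal S\subseteq\mathcal A^k$, usually all of it, and $M_a(u,v)=0$ unless $v=u_2\cdots u_ka$. Such a model is *regular* if $P$ is irreducible.
- *Hidden Markov models with $s$ states.* All models of size $s$ are allowed. Such a model is *regular* if $P$ is irreducible and the Hankel matrix $(\mu M_uM_v\mathbf 1)$, indexed by all words $u,v$, has rank $s$.

Fix $L$, and let $X,Y,Z$ be any functions of a window of $L$ consecutive symbols. Let $p$ be their joint law under $\mu$, and $I=I(X;Y\mid Z)$ the conditional mutual information in nats. The null hypothesis is that $I=0$ for some stationary law of $P$.

For example, let $A_t$ be the state of a network, $X$ the recent past of a source, $Y$ the next value of a target, and $Z$ the recent past of any set of nodes. Then $I$ is a causation entropy. It is a transfer entropy when that set is the target alone.

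Let $\hat p$ be the empirical law of $(X,Y,Z)$ over all windows in the data, and $\hat I$ its conditional mutual information.

**Theorem 1.** *Fix either class and the functions $X,Y,Z$. There are randomized p-values $U_n$, computed from $A_1,\dots,A_n$, such that the following hold for every initial law.*

*(a) Under every null model in the class, regular or not, $U_n$ is exactly uniform on $[0,1]$ for every $n$.*

*(b) At every regular model with $I>0$, $U_n\to0$ in probability.*

*(c) At every regular model with $I=0$, $2n\hat I$ has a limiting distribution function $F_\theta$. Unless this limit is the point mass at zero,*
$$U_n-\bigl(1-F_\theta(2n\hat I)\bigr)\to0\quad\text{in probability.}$$

In general $F_\theta$ is a weighted chi-squared law that depends on the unknown model, so $1-F_\theta(2n\hat I)$ is the p-value of an oracle. Convergence in probability persists under contiguous alternatives, such as $O(n^{-1/2})$ perturbations of the positive entries of $\theta$. The exact test therefore has the oracle's local power. In the setting of [7], it is asymptotically equivalent to the likelihood ratio test.

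**2. Could surrogate data have done this?**

Surrogates of the kind used in [5] could not. Consider a first-order chain of pairs $(x,y)$, where $x$ takes at least two values. Every kernel of the form
$$a(y'\mid y)\,b(x'\mid x,y,y')$$
has zero transfer entropy from $x$ to $y$.

Suppose two paths with the same start are equally likely under all positive kernels of this form. As a function of one vector $b(\cdot\mid x,y,y')$, their likelihood ratio is a monomial whose exponents are the differences of their transition counts. A monomial is constant on an open simplex only if all its exponents vanish, as one sees by sending each coordinate to zero in turn. The two paths thus have the same counts and the same $\hat I$. Hence $\hat I$ is constant on any ensemble of surrogates that are equally likely throughout the null.

**3. Can an unknown process be reset in bounded time?**

It can, in a signed sense.

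**Lemma 1.** *For each class there are an integer $\ell$ and a real function $d$ on words of length at most $\ell$, neither depending on $\theta$, such that for every model in the class and every stationary law $\mu$,*
$$\sum_w d(w)M_w=g(\theta)\,\mathbf 1\mu .\tag{1}$$
*Here $g\ge0$, and $g>0$ at every regular model.*

For first-order binary chains, for instance, one may use the identity
$$(M_{010}+M_{101})(\mathrm{Id}+P)-M_{0010}-M_{0110}-M_{1001}-M_{1101}=P_{01}P_{10}(P_{01}+P_{10})\,\mathbf 1\mu .$$

The proof hides the coefficients of the characteristic polynomial inside longer words. For chains this uses cycle expansions, akin to the tree formula in [16]. For hidden states it uses Razmyslov's device of absorbing scalar invariants into Capelli polynomials [18,19].

*Proof.* Call a matrix function of $\theta$ *observable* if it is a finite linear combination of the $M_w$ with constant coefficients. Sums and products of observable functions are observable, and $P$ is observable.

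Put $\chi(\lambda)=\det(\lambda\,\mathrm{Id}-P)$ and $\chi_*(\lambda)=\chi(\lambda)/(\lambda-1)$. We claim that
$$\chi_*(P)=\chi_*(1)\,\mathbf 1\mu .\tag{2}$$
If the eigenvalue $1$ is simple, then $(P-\mathrm{Id})\chi_*(P)=0$ by Cayley–Hamilton, so all rows of $\chi_*(P)$ are equal. Multiplying on the left by $\mu$ gives (2). In this case $\chi_*(1)>0$, since $\chi_*$ is monic and has no root in $[1,\infty)$.

If the eigenvalue $1$ is multiple, then $\chi_*(1)=0$. The eigenvalue is semisimple because the powers of $P$ are bounded. So the minimal polynomial divides $\chi_*$, and both sides of (2) vanish.

*Markov chains.* Work in the graph on $\mathcal S$ with edges $u\to u_2\cdots u_ka$. For a walk or a family of cycles $\gamma$, let $P(\gamma)$ be the product of its transition probabilities. Let $G=\sum_\gamma P(\gamma)$, summed over closed walks of length between $1$ and $s^2$ that visit every state. Then $G>0$ when $P$ is irreducible.

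By the Leibniz formula, each coefficient of $\chi$, and hence of $\chi_*$, is a fixed linear combination of products $P(\mathcal C)$ over families $\mathcal C$ of disjoint cycles, the empty family included. Fix $\gamma$, $\mathcal C$ and a state $u$. Start $\gamma$ at $u$, and splice in each cycle of $\mathcal C$ when it is first met. This gives a closed walk from $u$, which spells a word $w_u$.

Regard $u$ itself as a word of length $k$. The matrix $M_u$ vanishes outside column $u$, so $M_uM_{w_u}=P(\gamma)P(\mathcal C)M_u$. Summing over $u$ shows that $P(\gamma)P(\mathcal C)P^k$ is observable. Therefore
$$G\,P^k\chi_*(P)=G\,\chi_*(1)\,\mathbf 1\mu$$
is observable, and we take $g=G\chi_*(1)$.

*Hidden Markov models.* Put $J=s^2$. For $s\times s$ matrices $x_1,\dots,x_J$ and $y_0,\dots,y_J$, define
$$c(x;y)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1x_{\sigma(2)}\cdots x_{\sigma(J)}y_J ,$$
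summed over permutations. This is alternating and multilinear in $J$ vectors $x_i$ of a $J$-dimensional space. Applying one linear map to every $x_i$ therefore multiplies $c$ by the determinant of that map. Left multiplication by a matrix $E$ has determinant $(\det E)^s$. With $E=(\lambda\,\mathrm{Id}-P)(\lambda'\mathrm{Id}-P)$ we get
$$c(Ex_1,\dots,Ex_J;y)=\chi(\lambda)^s\chi(\lambda')^s\,c(x;y).\tag{3}$$

Let each $x_i$ and $y_i$ be the matrix of a word of length less than $J$. Every coefficient in $(\lambda,\lambda')$ on the left of (3) is then observable. The coefficients $r_i$ of $r=\chi_*^s$ are fixed linear combinations of those of $\chi^s$, by polynomial division. So each $r_ir_j\,c(x;y)$ is observable. By (2), so is
$$\sum_{i,j}P^i\,r_ir_j\,c(x;y)\,P^j=r(P)\,c(x;y)\,r(P)=r(1)^2\,\bigl(\mu\,c(x;y)\mathbf 1\bigr)\,\mathbf 1\mu .$$
Square this and sum over all choices of the words. Since $(\mathbf 1\mu)^2=\mathbf 1\mu$, we obtain (1) with
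$$g=r(1)^4\sum\bigl(\mu\,c(x;y)\mathbf 1\bigr)^2 .$$

Now suppose the model is regular. Then the vectors $M_u\mathbf 1$ span all columns and the vectors $\mu M_v$ span all rows. By (2), the span of the word matrices contains every $M_u\mathbf 1\mu M_v$, so it is the full matrix space. Words of length less than $J$ already span it, because the span grows strictly with the length until it stabilizes.

By multilinearity it remains to find any matrices with $\mu\,c(x;y)\mathbf 1\ne0$. List the matrix units as $x_t=e_{i_t}e_{j_t}^{\top}$, $1\le t\le J$. Take $y_0=\mathbf 1e_{i_1}^{\top}$, $y_t=e_{j_t}e_{i_{t+1}}^{\top}$ for $0<t<J$, and $y_J=e_{j_J}e_1^{\top}$. Only the identity permutation contributes, so $c=\mathbf 1e_1^{\top}$ and $\mu c\mathbf 1=1$. ∎

**4. Can conditional independence be expressed as an exact martingale property?**

Let $D$ be the number of cells $(x,y,z)$. For $q,q'\in\mathbb R^D$, with omitted arguments summed out, define the symmetric bilinear map
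$$H(q,q')_{xyz}=\tfrac12\bigl[q(xyz)q'(z)+q'(xyz)q(z)-q(xz)q'(yz)-q'(xz)q(yz)\bigr].$$
Put $h(q)=H(q,q)$. Then $I=0$ if and only if $h(p)=0$. Also $|H(q,q')|\le2\|q\|_1\|q'\|_1$, where $|\cdot|$ is the Euclidean norm.

Set
$$b=\lceil n^{1/8}\rceil,\qquad m=\lceil n^{1/4}\rceil,\qquad B=b+m+\ell+L,$$
and cut the data into consecutive blocks of length $B$. For the block $A_{t+1},\dots,A_{t+B}$ and $0\le j\le\ell$, let
$$d_j=\frac1b\sum_{i=0}^{b-1}d(A_{t+i+1}\cdots A_{t+i+j}).$$
Let $q_j$ be the empirical law of $(X,Y,Z)$ over the $m$ windows starting at $t+b+j+u$, $1\le u\le m$. The block produces the vector
$$v=\sum_{j=0}^{\ell}d_jq_j,\qquad \|v\|_1\le c_0:=\sum_{j=0}^{\ell}\max_{|w|=j}|d(w)| .$$

For a given cell, let $\varphi$ be the column listing, for each state, the probability that the next window falls in that cell. The word at offset $i$ and the window with index $u$ are separated by $b-i+u-1$ symbols, whatever the length $j$ of the word. So the corresponding coordinate of $\mathbb E[v\mid\mathcal F_t]$ is
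$$\frac1{bm}\sum_{i,u}e_{R_t}^{\top}P^i\Bigl(\sum_wd(w)M_w\Bigr)P^{b-i+u-1}\varphi=g\,\mu\varphi .$$
That is, $\mathbb E[v\mid\mathcal F_t]=gp$ exactly, whatever happened before the block.

Let $v_i$ be the vector from block $i$, and put $f_i=H(v_{2i-1},v_{2i})$. Conditioning twice gives
$$|f_i|\le2c_0^2,\qquad \mathbb E[f_i\mid\mathcal F_{2(i-1)B}]=g^2h(p).\tag{4}$$
Under the null, the $f_i$ are bounded martingale differences. The factor $g$ never has to be known.

**5. Can a martingale be converted into an exactly uniform p-value?**

We combine the product that McLeish [20] used to prove the martingale central limit theorem with Fejér summation.

Fix a positive semidefinite $D\times D$ matrix $\Gamma$, numbers $\varepsilon,\Lambda>0$ and an integer $N\ge1$. Let $\mathbb T=[-\pi\Lambda,\pi\Lambda)^D$, regarded as a torus. Frequencies range over $\omega=j/\Lambda$ with $j\in\mathbb Z^D$ and $\|j\|_\infty<N$, and carry the weights $\kappa(\omega)=\prod_a(1-|j_a|/N)$.

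These weights are the Fourier coefficients of a random vector $\zeta\in\mathbb T$ whose coordinates are independent with the Fejér density
$$\frac{\sin^2(Nu/2\Lambda)}{2\pi\Lambda N\sin^2(u/2\Lambda)}\le\frac{\pi\Lambda}{2Nu^2}.$$
In particular,
$$\Pr(|\zeta_a|>t)\le\frac{\pi\Lambda}{Nt}.\tag{5}$$

Given vectors $\xi_1,\dots,\xi_T\in\mathbb R^D$, define
$$\Phi(\omega)=e^{-\omega^{\top}\Gamma\omega/2}\prod_{i\le T}(1+\mathrm i\,\omega\cdot\xi_i),\qquad 
\eta=\sum_\omega\kappa(\omega)\bigl(e^{\varepsilon\|\Gamma\||\omega|^3/3}-1\bigr),$$
$$\rho(u)=\frac{\eta+\sum_\omega\kappa(\omega)\Phi(\omega)e^{-\mathrm i\omega\cdot u}}{(1+\eta)\,|\mathbb T|}.$$
Write $\rho_0$ for $\rho$ when $T=0$.

**Lemma 2.** *Suppose $|\xi_i|\le\varepsilon$ and $Q=\sum_{i\le T}\xi_i\xi_i^{\top}\preceq\Gamma$, and put $S=\sum_{i\le T}\xi_i$.*

*(i) The function $\rho$ is a probability density on $\mathbb T$. It is within total variation $\eta$ of the law of $S+\mathcal N(0,\Gamma-Q)+\zeta$ on the torus, with independent summands.*

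*(ii) If the $\xi_i$ are martingale differences and $T$ is a bounded stopping time, then $\mathbb E\rho=\rho_0$.*

*Proof.* For real $t$, the function $\log(1+\mathrm it)-\mathrm it-t^2/2$ has derivative $-\mathrm it^2/(1+\mathrm it)$, so its modulus is at most $|t|^3/3$. Moreover $\sum_i|\omega\cdot\xi_i|^3\le\varepsilon\|\Gamma\||\omega|^3$. Hence
$$\bigl|\Phi(\omega)-e^{\mathrm i\omega\cdot S-\omega^{\top}(\Gamma-Q)\omega/2}\bigr|\le e^{\varepsilon\|\Gamma\||\omega|^3/3}-1 .$$
The exponential on the left, times $\kappa(\omega)$, is the Fourier coefficient of the density $\rho_*$ of the sum in (i). The function $\rho$ is real because $\Phi(-\omega)=\overline{\Phi(\omega)}$, and the last bound gives $\rho\ge\rho_*/(1+\eta)$. Since $\Phi(0)=1$, it integrates to one. This proves (i).

For (ii), the partial products in $\Phi(\omega)$ form a bounded martingale, so the stopped product has mean one. ∎

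*Definition of the test.* Reserve the first $K_0=\lceil\sqrt n\rceil$ pairs of blocks as a pilot, and let $K=\lfloor n/(2B)\rfloor-K_0$. Let $\tilde p$ be the empirical law of the pilot windows. Let $W$ be the diagonal matrix with entries
$$[\tilde p(z)\,\tilde p(xz)\,\tilde p(yz)]^{-1/2},$$
taken to be zero where the product vanishes. Put
$$C=\frac1{K_0}\sum_{i\le K_0}Wf_if_i^{\top}W,\qquad \tau=\operatorname{tr}C .$$
If $K<1$ or $\tau=0$, let $U_n$ be an independent uniform variable. Otherwise set
$$\Lambda=\log n,\qquad N=\lceil\Lambda^2\rceil,\qquad \Gamma=\frac C\tau+\frac{\mathrm{Id}}\Lambda,\qquad \varepsilon=\frac{2c_0^2\|W\|}{\sqrt{K\tau}},\qquad \xi_i=\frac{Wf_{K_0+i}}{\sqrt{K\tau}} .$$
Write $S_i=\sum_{j\le i}\xi_j$ and $Q_i=\sum_{j\le i}\xi_j\xi_j^{\top}$. Let $T$ be the first $i\in\{0,\dots,K-1\}$ at which
$$Q_i+\varepsilon^2\mathrm{Id}\not\preceq\Gamma\quad\text{or}\quad|S_i|>\Lambda,$$
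and let $T=K$ if there is none. Draw $\tilde S$ from $\rho$ and report
$$U_n=\int_{\{u\in\mathbb T:\ |u|\ge|\tilde S|\}}\rho_0(u)\,du .$$

*Proof of Theorem 1(a).* We always have $|\xi_i|\le\varepsilon$ by (4), and $Q_T\preceq\Gamma$ by the stopping rule. So $\rho$ is a density. Condition on $\mathcal F_{2K_0B}$, which fixes $W,\tau,\Gamma$ and $\varepsilon$. Under the null, (4) makes the $\xi_i$ martingale differences. By Lemma 2(ii), $\tilde S$ then has conditional density $\rho_0$. Thus $|\tilde S|$ has a continuous conditional distribution function, and $U_n$ is uniform. ∎

**6. Why is no power lost?**

Fix a regular model, so that $g>0$. Constants below may depend on the model, but not on the initial state.

The positive-probability paths of states and symbols over a window of fixed length form an irreducible finite Markov chain. We use the usual consequence of its Poisson equation, which does not require aperiodicity. For any function of the window, a centered sum over consecutive windows equals
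$$\sum_t\Delta_t+O(1),\tag{6}$$
where the $\Delta_t$ are bounded martingale differences. By Burkholder's inequality [21], an average over $m$ windows is within $O(m^{-1/2})$ of its mean in $L^8$.

From now on $\Delta_t$ refers to the vector of cell indicators, and $V$ is its stationary covariance. The martingale central limit theorem [21] gives $\sqrt n(\hat p-p)\Rightarrow\mathcal N(0,V)$. Applying (6) to the conditional covariance of $\Delta_t$ shows that a sum of $m$ consecutive $\Delta_t$ has covariance $mV+O(1)$ from any start.

By irreducibility, a word of stationary probability zero never occurs. Hence $W\to W_\theta$ in probability, where $W_\theta$ is defined like $W$ with $p$ in place of $\tilde p$.

In a block, put $\bar d=\sum_jd_j$. This is an average of $b$ window functions, with stationary mean $g$ by (1). Since $\|q_j-q_0\|_1\le2\ell/m$, we have
$$v=\bar d\,q_0+O(1/m),\qquad \|\bar d-g\|_{L^8}=O(b^{-1/2}),\qquad \|q_0-p\|_{L^8}=O(m^{-1/2}).\tag{7}$$

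*Proof of Theorem 1(c).* Here $h(p)=0$. Define
$$\mathcal L=2W_\theta H(p,\cdot),\qquad \Sigma=\mathcal LV\mathcal L^{\top},\qquad \sigma^2=\operatorname{tr}\Sigma .$$

*Step 1: the plug-in statistic.* The quantity $\hat I$ is the relative entropy of $\hat p$ with respect to $\check p(xyz)=\hat p(xz)\hat p(yz)/\hat p(z)$. Both laws are supported within the support of $p$ and lie within $O_p(n^{-1/2})$ of $p$. Taylor expansion gives
$$2n\hat I=n\sum\frac{(\hat p-\check p)^2}{p}+o_p(1).$$
Now $\hat p-\check p=h(\hat p)/\hat p(z)$, and $h(\hat p)=2H(p,\hat p-p)+O_p(1/n)$. Also $p(z)^2p(xyz)=p(z)p(xz)p(yz)$. Therefore
$$2n\hat I=\bigl|\sqrt n\,\mathcal L(\hat p-p)\bigr|^2+o_p(1).\tag{8}$$
So $F_\theta$ is the law of $|\mathcal N(0,\Sigma)|^2$. Assume $\sigma>0$, which makes $F_\theta$ continuous.

*Step 2: one pair of blocks.* Let $q,q'$ be the laws $q_0$ of the two blocks in pair $i$. Let $\Delta^{(i)}$ be the sum of $\Delta_t$ over their $2m$ windows. Because $h(p)=0$,
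$$H(q,q')=H(p,q+q'-2p)+H(q-p,q'-p).$$
Together with (6), (7) and $b\le m$, this yields
$$f_i=\frac{g^2}mH(p,\Delta^{(i)})+E_i,\qquad \|E_i\|_{L^4}=O\bigl((bm)^{-1/2}\bigr),\tag{9}$$
conditionally on the past of the pair. Both $f_i$ and $\Delta^{(i)}$ have conditional mean zero, so $E_i$ does too.

*Step 3: the stopping rule is inactive.* By (9), $mf_if_i^{\top}$ is bounded in $L^2$. Its conditional mean is
$$2g^4H_pVH_p^{\top}+O(b^{-1/2}),\qquad H_p=H(p,\cdot).$$
Its averages over the pilot and over the other $K$ pairs are therefore both within $O_p(b^{-1/2}+K_0^{-1/2})=O_p(n^{-1/16})$ of $2g^4H_pVH_p^{\top}$. It follows that
$$m\tau\to\tfrac12g^4\sigma^2,\qquad \Gamma\to\Sigma/\sigma^2\quad\text{in probability},$$
and that
$$Q_K-C/\tau=O_p(n^{-1/16}),\qquad \varepsilon=O_p\bigl(\sqrt{m/K}\bigr)=O_p(n^{-1/4}).$$
The last two quantities are $o_p(1/\Lambda)$, and Doob's inequality gives $\max_i|S_i|=O_p(1)$. Hence $T=K$ with probability tending to one, and $\Gamma-Q_K\to0$. Also $\eta\to0$, because $N$ and $\Lambda$ grow only logarithmically.

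*Step 4: comparison with the oracle.* The $E_i$ are orthogonal, so they contribute $O_p(b^{-1/2})$ to $S_K$. Since $2Km/n\to1$, the sum $\sum_{i=K_0+1}^{K_0+K}\Delta^{(i)}$ omits only $o(n)$ of the $\Delta_t$. By (6) it equals $n(\hat p-p)+o_p(\sqrt n)$. Since $m\sqrt{K\tau/n}\to g^2\sigma/2$, Equation (9) gives
$$S_K=\sqrt n\,\mathcal L(\hat p-p)/\sigma+o_p(1).$$
Lemma 2(i) and (5) now give $\tilde S=S_K+o_p(1)$. By (8), $\sigma^2|\tilde S|^2=2n\hat I+o_p(1)$.

The same lemma with $T=0$ shows that $\rho_0$ converges weakly, in probability, to $\mathcal N(0,\Sigma/\sigma^2)$. As $F_\theta$ is continuous, the distribution functions of the norm converge uniformly. Thus
$$U_n=1-F_\theta(\sigma^2|\tilde S|^2)+o_p(1)=1-F_\theta(2n\hat I)+o_p(1).\qquad∎$$

*Proof of Theorem 1(b).* Now $h(p)\ne0$. It vanishes in every cell with $p(xz)p(yz)=0$, so $W_\theta h(p)\neq0$. By (7), $f_i\to g^2h(p)$ in $L^2$, uniformly in $i$. Therefore $\tau\to g^4|W_\theta h(p)|^2>0$, $\varepsilon=O_p(K^{-1/2})$ and $\eta\to0$.

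Let $K_1=\lfloor K/\Lambda^2\rfloor$. With probability tending to one, $(K_1+1)\varepsilon^2\le1/\Lambda$, so the first stopping condition is not met up to time $K_1$. By (4),
$$|S_{K_1}|=(1+o_p(1))K_1/\sqrt K,$$
which exceeds $\Lambda$ for large $n$. So $\Lambda<|S_T|\le\Lambda+\varepsilon$ with probability tending to one.

The noise in Lemma 2(i) is bounded in probability, since $\|\Gamma\|\le1+1/\Lambda$. The sum thus stays inside $[-\pi\Lambda,\pi\Lambda)^D$ with probability tending to one, and $|\tilde S|\to\infty$. The same noise bound shows that the laws $\rho_0$ are tight, in probability. Hence $U_n\to0$. ∎

**7. Can regularity or randomization be removed?**

The rank condition cannot be removed, by this test or any other.

**Theorem 2.** *Let $\phi:\mathcal A^n\to[0,1]$ be the rejection probability of a test. Suppose $\mathbb E\phi=\alpha$ for every initial law and every $s$-state hidden Markov model with a unique stationary law and $I=0$. Then $\mathbb E\phi=\alpha$ under every process whose Hankel matrix $(\Pr(uv))_{u,v}$ has rank less than $s$.*

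*Proof.* Take a model $(M'_a)$ with $s'<s$ states and an initial law $\nu$. Add an absorbing state that emits a fixed symbol. Let each old state jump to it with probability $\epsilon$, and otherwise move as before. Pad the model to $s$ states with states that jump to the absorbing one.

The new model has a unique stationary law, under which $X,Y,Z$ are constant. It is therefore null. Letting $\epsilon\to0$ gives
$$\sum_{|w|=n}\phi(w)\,\nu M'_w\mathbf 1=\alpha .\tag{10}$$
This polynomial identity holds on an open subset of the affine space defined by $\nu\mathbf 1=1$ and $\sum_aM'_a\mathbf 1=\mathbf 1$. So it holds on the whole space, negative entries included.

Every process of Hankel rank $s'$ is represented by a point of that space, by the standard realization argument. On the span of the functions $k_v(u)=\Pr(uv)$, define $(M'_ak)(u)=k(ua)$ and $\nu k=k(\emptyset)$. Then
$$\Pr(w)=\nu M'_wk_\emptyset,\qquad \sum_aM'_ak_\emptyset=k_\emptyset,\qquad \nu k_\emptyset=1 .$$
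Choose a basis in which $k_\emptyset=\mathbf 1$, and apply (10). ∎

The stationary output of an irreducible $s$-state model has Hankel rank at most $s$. Theorems 1 and 2 thus divide these processes completely. At rank $s$, one exact test detects every conditional dependence. At lower rank, every exact test has power equal to its size.

Randomization is also needed for exactness, because a null model that emits a constant symbol produces deterministic data. It can be dropped if an upper bound on the size is enough. Fix $\beta\in(0,1)$ and reject when
$$\Pr(U_n\le\alpha\beta\mid A_1,\dots,A_n)\ge\beta .$$
This rule is deterministic. By Theorem 1(a) and Markov's inequality, its size is at most $\alpha$ for every $n$. It is consistent by (b). In the setting of (c), it agrees with the oracle test of level $\alpha\beta$ with probability tending to one.

In summary, the exact test sought in [1] exists for finite-state processes, including those with feedback and hidden states, and at regular models it gives up no local power. It requires a known bound on the Markov order, or the correct number of hidden states. The power statements are asymptotic. The constant $g$ can be very small and $c_0$ very large, so we make no claim about power at moderate sample sizes, and we report no experiments. Finding reset weights $d$ with good constants is the natural next problem.
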